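\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\IE{{\mathbb E}}
\def\IP{{\mathbb P}}
\def\IR{{\mathbb R}}
\def\IT{{\mathbb T}}
\def\IZ{{\mathbb Z}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cK{{\mathcal K}}
\def\ve{\varepsilon}
\def\om{\omega}
\def\Om{\Omega}

\begin{document}

\begin{center}
{\bf SPONTANEOUS PARTIAL CONDENSATION IN THE INVISCID LIMIT OF THE RANDOMLY FORCED TWO-DIMENSIONAL NAVIER-STOKES EQUATION}
\\[2ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study stationary solutions of the Navier-Stokes equation on a flat two-dimensional torus, with Brownian forcing, ordinary viscosity and no stirring. The forcing is concentrated near one eigenspace of the Laplacian above the lowest. Under an arithmetic condition on this eigenspace and a sign condition on the rest of the forcing, we prove that the modes below it hold a fraction of the energy that stays bounded away from zero in the inviscid limit, however weakly they are forced. The mean energy therefore exceeds its Stokes value by a fixed factor, and a fixed fraction of the injected energy flows to larger scales. For the second eigenspace of the square torus, this energy ends up in the lowest modes. When the forced eigenspace has dimension two, the bounds also hold uniformly for all large Galerkin truncations.
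\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A two-dimensional fluid forced at a given scale is expected to send energy to larger scales and, in a finite box, to store it in the lowest modes, see \cite{Fj53}, \cite{Kr67}. For Brownian forcing this is a prediction about the stationary measures of the Navier-Stokes equation and their inviscid limits, see \cite{Ku04}, \cite{GSV15} and Chapter 5 of \cite{KS12}. The classical lower bound on the mean energy of these measures combines two balance relations with an interpolation inequality. It applies equally to the linear Stokes equation, so it cannot detect any transfer between scales. Sznitman and Widmayer \cite{SW26a}, \cite{SW26b} stress this gap, and prove an inviscid condensation bound for a Galerkin model with an added random stirring. The stirring makes the fast motion ergodic on the level sets of energy and enstrophy. No such property is known for the Euler drift alone.

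A second line of work starts from a question of Hairer and Mattingly \cite{HM06}. If a single eigenspace of the Laplacian (a {\it shell}) is forced, there is a Gaussian stationary measure carried by the shell, and one asks whether there are others. Hairer and Stacy \cite{HS26} found others for large Galerkin truncations forced at wave number $5$. Liu, Liu and Shi \cite{LLS26} did so for the full equation on the square torus, for every shell but the first, at small viscosity. This is the work closest to ours. These existence results leave open whether the new measures collapse onto the shell as the viscosity vanishes, in which case no transfer would survive in the limit.

In this article we prove that an inverse transfer of order one does survive, for the unmodified equation. The result includes forcings that act on all modes, for which the stationary measure is unique.

\medskip
Here is a more precise account; the assumptions are in Section 1. In the slow time of \cite{SW26b}, the vorticity solves
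\begin{equation}\label{0.1}
d\om_t=\Big(\Delta\om_t-\frac1\ve\,B(\om_t)\Big)dt+\sum_k b_k\,e_k\,d\beta_k(t),
\end{equation}
where $B$ is the Euler nonlinearity and $(e_k)$ is the real Fourier basis. The inviscid limit is $\ve\to0$. (The equation with viscosity $\nu$ and a fixed force reduces to (\ref{0.1}) with $\ve=\nu^{3/2}$.) We write $U$ and $V$ for twice the enstrophy and twice the energy, and set
\begin{equation}\label{0.2}
B_j=\sum_k|k|^{2j-2}\,b_k^2,\qquad j=-1,0,1.
\end{equation}
The classical bound is $2\IE[V]\ge B_0^2/B_1$, and the Stokes equation has $2\IE[V]=B_{-1}$.

We choose the unit of length so that the main part of the forcing acts on the shell $S=\{|k|=1\}$, which is not the lowest one. We require $S$ to be {\it admissible}: its vectors are primitive, and six of them sum to zero only by cancelling in pairs. On almost every flat torus, every shell through a primitive vector is admissible. On the square torus, so are the second shell and infinitely many others, of unbounded multiplicity. The rest of the forcing has a small total intensity $\theta=\sum_{k\notin S}b_k^2$, and for a fixed $\eta>0$ we assume
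\begin{equation}\label{0.3}
B_0-B_1\ge\eta\,\theta .
\end{equation}
For $\theta>0$ this places the effective spectral value $B_1/B_0$ of the forcing slightly below the shell. For $\theta=0$ it holds automatically, and we then consider stationary measures that give no mass to the shell.

Our main result, Theorem \ref{theo5.1}, states that for each $p<1$ there is $c>0$ such that
\begin{equation}\label{0.4}
\mu(V-U\ge c)\ge p\quad\mbox{for all small $\ve$ and $\theta$, and all such stationary $\mu$.}
\end{equation}
No relation between $\ve$ and $\theta$ is imposed. Only modes with $|k|<1$ contribute positively to $V-U$. With $P_<$ the projection on these modes, we deduce in Theorem \ref{theo6.1} that
\begin{equation}\label{0.5}
\IE\big[|P_<\om|^2\big]\ge c_1\qquad\mbox{and}\qquad 2\,\IE[V]\ge(1+c_1)\,B_{-1},
\end{equation}
where $c_1>0$ does not depend on $\ve$ or $\theta$. For the Stokes equation the first expectation is $O(\theta)$. Thus the large scales stay excited when their own forcing is switched off, which is why we call the effect spontaneous. The upscale flux of energy and the downscale flux of enstrophy are bounded below as well. If $S$ is the second shell, $P_<$ is the projection on the lowest modes. If $S$ consists of two vectors, the results hold uniformly for large Galerkin truncations, that is, for a model of the type studied in \cite{SW26b} with the stirring removed.

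The condensation we obtain is partial. The constant $c_1$ comes from a compactness argument and depends on the shell, and we do not show that the lowest modes hold most of the energy.

\medskip
Let us describe the proof. The states of the shell are steady Euler flows, and the shear flows among them are unstable \cite{MS61}. Instability alone does not give (\ref{0.4}). If unstable orbits returned to the shell, the solution could spend only a fraction $1/\log(1/\ve)$ of its time away from it. To exclude this we use the Euler invariant $N=V-U$. It is a classical tool for single-shell forcing, see \cite{CFM94}, \cite{TS02}, and its sign separates the stationary measures in \cite{LLS26}. Viscosity produces $N$ at a rate $D$ comparable to the squared $H^1$-distance to the shell. When $\theta=0$, stationarity of $\log N$ forces $D/N$ to have mean one. On the other hand, we show that near a shear flow the time average of $D/N$ becomes arbitrarily large as $N\downarrow0$, because the linearized flow has no neutral mode with $N\ge0$. This use of an $H^1$ bound to isolate neutral modes is in the spirit of \cite{CKRZ08} and \cite{LX19}. It remains to show that a solution close to the shell must visit the shear flows. This is not automatic, since rare fast excursions could move it along the shell. We prove it by a maximum principle for functions of three Casimir invariants.

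\medskip
Section 1 gives the set-up. Section 2 proves an observability estimate for the linearized flow. Section 3 derives controls on a sequence of measures violating (\ref{0.4}), and attaches to it a non-zero measure $\sigma$ on the shell. Section 4 shows that $\sigma$ vanishes near the shear flows. Section 5 shows that $\sigma$ then vanishes altogether, which proves (\ref{0.4}). Section 6 contains (\ref{0.5}) and further consequences. Appendix A deals with admissible shells, and Appendix B with the neutral modes of a shear flow.

\section{The set-up}

In this section we fix the notation and record the identities that come from the invariants of the Euler equation.

Let $\IT$ be a flat two-dimensional torus, with Lebesgue measure normalized to one, and let $\Lambda$ be its set of non-zero wave vectors. Let $H$ be the space of real mean-zero functions in $L^2(\IT)$, with norm $|\cdot|$. For each pair $\pm k$ in $\Lambda$, we let $e_k,e_{-k}$ be the functions $\sqrt2\cos(k\cdot x)$, $\sqrt2\sin(k\cdot x)$. We write $A=-\Delta$, $\om_k=\langle\om,e_k\rangle$ and $|\om|_s^2=\sum|k|^{2s}\om_k^2$. We assume throughout that
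\begin{equation}\label{1.1}
S=\{k\in\Lambda;\ |k|=1\}\ \mbox{is not empty, and}\ \lambda_1=\min_{k\in\Lambda}|k|^2<1 .
\end{equation}
Any eigenvalue above the first is brought to this form by dilating the torus. A vector of $\Lambda$ is {\it primitive} if it is not of the form $jk$ with $k\in\Lambda$ and $j\ge2$ an integer. The shell $S$ is {\it admissible} if
\begin{equation}\label{1.2}
\begin{array}{l}
\mbox{every $k\in S$ is primitive, and six vectors of $S$ (repetitions allowed)}\\
\mbox{sum to zero only if they can be grouped into pairs $k,-k$.}
\end{array}
\end{equation}
Examples are given in Lemma \ref{lemA.1}. Admissibility is only assumed from Section 5 on.

Let $E$ be the span of the $e_k$, $k\in S$. We denote by $P_<$, $Q$, $P_>$ the projections on the modes with $|k|<1$, $|k|=1$, $|k|>1$, and set $P=P_<+P_>$. We always write
\begin{equation}\label{1.3}
\om=\Om+w,\qquad \Om=Q\om,\qquad w=P\om .
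\end{equation}
The operator $J=1-A^{-1}$ is bounded on $H$ and has kernel $E$. With $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$, the Euler nonlinearity is
\begin{equation}\label{1.4}
B(\om)=\{\om,A^{-1}\om\}=\{Jw,A^{-1}\om\}.
\end{equation}
From $\langle\{f,g\},\varphi\rangle=\langle f,\{g,\varphi\}\rangle$ and $H^2\subset L^\infty$ one gets
\begin{equation}\label{1.5}
|\{f,g\}|_{-3}\le C|f|\,|g|_1,\qquad |\{f,\Om\}|_{-1}\le C|f|\,|\Om|\quad(\Om\in E).
\end{equation}

We treat the full equation and its truncations together. Let $\cK$ be either $\Lambda$ or a finite symmetric subset of $\Lambda$, and let $\Pi$ be the projection on the modes in $\cK$. We set $K=\inf\{|k|;\ k\in\Lambda\setminus\cK\}$, which is infinite for the full equation, and assume $K>1$. The equation, posed in $\Pi H$, is
\begin{equation}\label{1.6}
d\om_t=-\Big(A\om_t+\frac1\ve\,\Pi B(\om_t)\Big)dt+dW_t,\qquad W_t=\sum_{k\in\cK}b_k\,e_k\,\beta_k(t),
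\end{equation}
with independent Brownian motions $\beta_k$, and $b_k=0$ for $k\notin\cK$. We fix once and for all non-zero coefficients $(b_k)_{k\in S}$ and a number $\eta>0$. The other coefficients are arbitrary, subject to
\begin{equation}\label{1.7}
\theta=\sum_{k\notin S}b_k^2\le1,\qquad I=B_0-B_1=\sum_{k\notin S}\big(|k|^{-2}-1\big)b_k^2\ \ge\ \eta\,\theta .
\end{equation}
Throughout the article, positive constants $c,C$ may depend on $\IT$, $(b_k)_{k\in S}$ and $\eta$, and may change from line to line. Any further dependence is indicated. They never depend on $\ve$, $\theta$ or $\cK$.

We use the following standard facts, see Chapter 2 of \cite{KS12}. Equation (\ref{1.6}) has a unique solution with paths in $C(\IR_+,H)\cap L^2_{\rm loc}(\IR_+,H^1)$. It depends continuously, in probability, on the initial condition and on $(b_k)\in\ell^2$. Stationary measures exist. Under any of them $|\om|$ has moments of all orders, and with $U=|\om|^2$, $V=|\om|_{-1}^2$,
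\begin{equation}\label{1.8}
2\,\IE[U]=B_0,\qquad 2\,\IE\big[|\om|_1^2\big]=B_1 .
\end{equation}
We write $\IP,\IE$ for the law of the stationary solution under consideration and its expectation.

When $\cK=\Lambda$ we also use the Casimir invariants $Z_F=\int F(\om)\,dx$, for $F\in C^3(\IR)$ with $F''$ and $F'''$ bounded. If $X$ is $U$, $V$ or such a $Z_F$, the nonlinearity drops out of It\^o's formula (see \cite{KP05}, and \cite{Kry13} for the formula at this regularity):
\begin{equation}\label{1.9}
dX=\cA X\,dt+\sum_kb_k\,\partial_kX\,d\beta_k,\qquad \cA=\sum_k\Big(\frac{b_k^2}{2}\,\partial_k^2-|k|^2\om_k\,\partial_k\Big),
\end{equation}
where $\partial_k$ now denotes the derivative in the direction $e_k$. In particular
\begin{equation}\label{1.10}
\cA Z_F=\int F''(\om)\Big(\frac12\sum_kb_k^2e_k^2-|\nabla\om|^2\Big)dx .
\end{equation}
We set $\Gamma(X,Y)=\sum b_k^2\,\partial_kX\,\partial_kY$. The functions $X$, $\cA X$ and $\Gamma(X,X)$ are bounded by a multiple of $1+|\om|_1^2$. Hence, by It\^o's formula and stationarity,
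\begin{equation}\label{1.11}
\IE[\cA\Psi]=0
\end{equation}
whenever $\Psi$ is a $C^2$ function, with bounded first and second derivatives, of finitely many of these invariants.

The two central quantities are
\begin{equation}\label{1.12}
N=V-U=\sum_k\big(|k|^{-2}-1\big)\om_k^2,\qquad D=|J\om|_1^2=|\om|_1^2-2U+V .
\end{equation}
They depend on $w$ only, and since $1$ is isolated in the spectrum of $A$,
\begin{equation}\label{1.13}
c\,|w|_1^2\le D\le C\,|w|_1^2,\qquad N\le C|P_<\om|^2-c\,|P_>\om|^2 .
\end{equation}
By (\ref{1.9}),
\begin{equation}\label{1.14}
dN=(2D-2N+I)\,dt-2\langle Jw,dW\rangle,\qquad \Gamma(N,N)\le\frac{4\theta}{\lambda_1}\,D .
\end{equation}
So (\ref{1.11}) yields, for any bounded $C^1$ function $g$ with bounded derivative,
\begin{equation}\label{1.15}
\IE\Big[g(N)\,(2D-2N+I)+\frac12\,g'(N)\,\Gamma(N,N)\Big]=0 .
\end{equation}

The next lemma is Theorem 2.1 of \cite{LLS26} in our setting.

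\begin{lemma}\label{lem1.1}
If $\theta=0$, the set $\{N>0\}$ is forward invariant, and every stationary $\mu$ with $\mu(E)=0$ satisfies $\mu(N>0)=1$.
\end{lemma}

\begin{proof}
Here $N_t=e^{-2t}N_0+2\int_0^te^{-2(t-s)}D_s\,ds$, which gives the invariance. It also gives $\mu(N<-a)\le\mu(N<-ae^{2t})$ for all $a,t>0$, so $N\ge0$ almost surely. If $N_0\ge0$ and $N_1=0$, then $D_s=0$ for almost all $s\le1$, and $\om_1\in E$ by continuity. Hence $\mu(N=0)\le\mu(E)=0$.
\end{proof}

\section{An observability estimate}

In this section we show that near a shear flow, a perturbation with $N>0$ cannot be an approximate solution of the linearized Euler equation and remain bounded for a long time.

For $\Om\in E$, the linearized operator transverse to the shell is
\begin{equation}\label{2.1}
L_\Om z=-P\{Jz,\Om\},\qquad z\in PH .
\end{equation}
We extend $L_\Om$ to complex $z$, and $N$ to the Hermitian form $\sum(|k|^{-2}-1)|z_k|^2$. We call {\it shear} a function $r\cos(k\cdot x+\phi)$ with $r>0$ and $k\in S$. Let $G$ be the set of points of $E$ that have a neighborhood $O$ in $E$, and a constant $C_O$, such that
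\begin{equation}\label{2.2}
N(z)\le C_O\,|(L_\Om-i\alpha)z|_{-3}^2\quad\mbox{for all $\Om\in O$, $\alpha\in\IR$ and complex $z\in PH$.}
\end{equation}
By definition $G$ is open in $E$.

\begin{proposition}\label{prop2.1}
Every shear with a primitive wave vector belongs to $G$.
\end{proposition}

\begin{proof}
Suppose that such a shear $\Om$ is not in $G$. Then there are $\Om_n\to\Om$, $\alpha_n\in\IR$ and $z_n$ with $|z_n|=1$ and
\[
N(z_n)>n\,|(L_{\Om_n}-i\alpha_n)z_n|_{-3}^2 .
\]
Since $N(z_n)\le C$, the norm on the right tends to $0$. Since $N(z_n)>0$, (\ref{1.13}) gives $|P_<z_n|\ge c$, and so $|z_n|_{-3}\ge c$. Together with $|L_{\Om_n}z_n|_{-3}\le C$, this shows that $\alpha_n$ is bounded.

Along a subsequence, $\alpha_n\to\alpha$ and $z_n\to z$ weakly. As $P_<$ has finite rank, $z\ne0$. The positive part of the form $N$ has finite rank too, so $N(z)\ge\limsup N(z_n)\ge0$. Passing to the limit in the sense of distributions gives $L_\Om z=i\alpha z$. This contradicts Proposition \ref{propB.1}.
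\end{proof}

The passage from (\ref{2.2}) to a time-dependent estimate is the usual one in control theory, see \cite{BZ04}.

\begin{corollary}\label{cor2.2}
Let $\cC\subset G$ be compact and $\Om\in\cC$. If $z:\IR\to PH$ is continuous with compact support, and $f=\partial_sz-L_\Om z$ belongs to $L^2(\IR,H^{-3})$, then
\begin{equation}\label{2.3}
\int N(z(s))\,ds\le C(\cC)\int|f(s)|_{-3}^2\,ds .
\end{equation}
\end{corollary}

\begin{proof}
By compactness, (\ref{2.2}) holds on $\cC$ with a single constant. The Fourier transforms in time satisfy $(i\alpha-L_\Om)\hat z(\alpha)=\hat f(\alpha)$. Apply (\ref{2.2}) to $\hat z(\alpha)$, integrate in $\alpha$, and use Plancherel's identity on both sides.
\end{proof}

\section{Some controls}

In this section we collect estimates on stationary measures, and in particular on a sequence for which $N$ is not bounded below. We start with a small ball bound. Estimates of this type go back to Kuksin \cite{Ku08}.

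\begin{lemma}\label{lem3.1}
Every stationary measure satisfies
\begin{equation}\label{3.1}
\IP(|\om_0|\le r)\le Cr\ \ \mbox{for $r>0$},\qquad \IE\Big[\sup_{t\le1}|\om_t|^2\Big]\le C .
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta=\max_kb_k^2/|k|^2$. Since $S$ has at least two elements, $B_0-\beta\ge\min_Sb_k^2>0$. We have $\cA V=B_0-2U$ and $\Gamma(V,V)\le4\beta V$. Applying (\ref{1.11}) to $\sqrt{V+a}$ with $a>0$, and using $U\le\sqrt V\,|\om|_1$, we find
\[
(B_0-\beta)\,\IE\big[(V+a)^{-1/2}\big]\le2\,\IE\big[U(V+a)^{-1/2}\big]\le2\,\IE\big[|\om|_1\big]\le C .
\]
Letting $a\to0$ and using $V\le U/\lambda_1$ gives the first claim. The second follows from (\ref{1.9}) for $U$, from (\ref{1.8}), and from Doob's inequality.
\end{proof}

Consider now a sequence of equations (\ref{1.6}) satisfying (\ref{1.7}), with stationary measures $\mu_n$. We call it {\it degenerate} if
\begin{equation}\label{3.2}
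\left\{\begin{array}{l}
\ve_n\to0,\quad\theta_n\to0,\quad K_n\to\infty\ \ \mbox{($K_n=\infty$ is allowed)},\\[0.5ex]
\mbox{either $\theta_n>0$ for all $n$, or $\theta_n=0$ and $\mu_n(E)=0$ for all $n$},\\[0.5ex]
\mbox{the laws of $N$ converge weakly to some $\pi$, and $m_0=\pi((-\infty,0])>0$.}
\end{array}\right.
\end{equation}
We fix a degenerate sequence until the end of Section 4. Limits and $o(1)$ refer to $n\to\infty$, and we often drop the index $n$.

We introduce two scales $h_n\ll\delta_n$. For fixed $\delta>0$ we have $\liminf\mu_n(N\le\delta/2)\ge m_0$ and $\limsup\mu_n(N\le4\delta)\le\pi((-\infty,4\delta])$. We can thus choose $\delta_n\to0$ so slowly that
\begin{equation}\label{3.3}
\mu_n(N\le\delta_n/2)\to m_0,\qquad\mu_n(\delta_n/2<N\le4\delta_n)\to0,\qquad\theta_n/\delta_n^2\to0 .
\end{equation}
If $\theta_n>0$, we set $h_n=4\theta_n/\lambda_1$. If $\theta_n=0$, we use Lemma \ref{lem1.1} to pick $h_n\in(0,\delta_n^3]$ with $\mu_n(N\le nh_n)\le1/n$. In both cases
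\begin{equation}\label{3.4}
\Gamma(N,N)\le hD,\qquad0\le I\le h,\qquad\theta\le h,\qquad h/\delta^2\to0 .
\end{equation}
Let $\chi:\IR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. We define
\begin{equation}\label{3.5}
\chi_n(t)=\chi(t/\delta_n),\qquad[t]=(t_+^2+h_n^2)^{1/2},\qquad\rho(t)=t_+/[t] .
\end{equation}

\begin{lemma}\label{lem3.2}
For large $n$,
\begin{equation}\label{3.6}
\IE\big[\chi_n(N)\,D/[N]\big]\le3 .
\end{equation}
Moreover,
\begin{align}
&\IE[D;\ \delta\le N\le2\delta]=o(\delta),\qquad\IE[D;\ N\le2\delta]\le C\delta,\label{3.7}\\
&\liminf\IE[\chi_n(N)\rho(N)]>0 .\label{3.8}
\end{align}
\end{lemma}

\begin{proof}
We apply (\ref{1.15}) to $g(t)=\chi_n(t)/[t]$. Since $t_+/[t]^2\le1/(2h)$, we have $g'\ge-g/(2h)-C/\delta^2$. By (\ref{3.4}),
\[
\tfrac12\,g'(N)\,\Gamma(N,N)\ge-\tfrac14\,g(N)D-Ch\delta^{-2}D .
\]
As $\IE[D]\le C$ and $g(t)\,t\le\chi_n(t)\rho(t)$, we obtain
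\begin{equation}\label{3.9}
\IE[g(N)(D+I)]\le2\,\IE[\chi_n(N)\rho(N)]+o(1),
\end{equation}
which proves (\ref{3.6}).

Next we apply (\ref{1.15}) to $\delta^{-1}\zeta(t/\delta)$, where $\zeta$ is smooth, has values in $[0,1]$, is supported in $(1/2,4)$ and equals $1$ on $[1,2]$. This gives
\[
\delta^{-1}\IE[D;\ \delta\le N\le2\delta]\le4\,\mu_n(\delta/2<N\le4\delta)+Ch\delta^{-2}=o(1).
\]
On $\{N\le\delta\}$ we have $[N]\le2\delta$ for large $n$, so (\ref{3.6}) yields the rest of (\ref{3.7}).

For (\ref{3.8}), note that $\IE[\chi_n(N)]\to m_0$. If $\theta_n=0$, then $\rho(N)\to1$ in probability and we are done. If $\theta_n>0$, then $I\ge ch$ by (\ref{1.7}), and
\[
I/[N]\ge c\,h/[N]=c\,\big(1-\rho(N)^2\big)^{1/2}\ge c\,(1-\rho(N)).
\]
Inserting this in (\ref{3.9}) gives $c\,\IE[\chi_n(N)]\le(2+c)\,\IE[\chi_n(N)\rho(N)]+o(1)$.
\end{proof}

We now define the weights $\varphi_n=\chi_n\,\rho^3$ and the measures on $E$
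\begin{equation}\label{3.10}
\sigma_n(\cdot)=\IE\big[\varphi_n(N);\ \Om\in\cdot\,\big].
\end{equation}
They have mass at most one and are tight by (\ref{1.8}). After passing to a subsequence, they converge weakly to a measure $\sigma$.

\begin{lemma}\label{lem3.3}
One has $\sigma(E)>0$ and $\sigma(\{0\})=0$.
\end{lemma}

\begin{proof}
By H\"older's inequality $\IE[\chi_n(N)\rho(N)]\le\sigma_n(E)^{1/3}$, so (\ref{3.8}) gives the first claim. For $r>0$, (\ref{3.1}) and (\ref{3.7}) give
\[
\sigma_n(|\Om|<r)\le\mu_n(|\om|\le2r)+\mu_n(N\le2\delta,\ |w|>r)\le Cr+o(1),
\]
and the second claim follows.
\end{proof}

\section{Escape from the shear flows}

In this section we combine the observability estimate with the bound (\ref{3.6}).

\begin{proposition}\label{prop4.1}
One has $\sigma(G)=0$.
\end{proposition}

\begin{proof}
Fix a compact set $\cC\subset G$ and $r\in(0,1]$. In this proof constants may also depend on $\cC$ and $r$. Consider the event, which depends only on the initial state,
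\[
\cB=\{rh\le N_0\le\delta/2,\ \Om_0\in\cC\}.
\]
It is enough to show that
\begin{equation}\label{4.1}
\IP(\cB)\to0 .
\end{equation}
Indeed, $\rho(t)\le r$ for $t\le rh$, so (\ref{4.1}) and (\ref{3.3}) give $\limsup\sigma_n(\cC)\le r^3$. As $r$ is arbitrary, $\sigma$ vanishes on the interior of $\cC$, and these interiors exhaust $G$.

We fix $M,T\ge1$ and follow the solution on $[0,\ve T]$. Below, terms $o(1)$ are deterministic and may depend on $M$ and $T$, while constants $C$ do not.

\medskip\noindent
{\it Step 1: $N$ hardly moves.} Let $\tau=\ve T\wedge\inf\{t;\ |N_t-N_0|\ge N_0/2\}$. On $\cB$, for $t\le\tau$, we have $\chi_n(N_t)=1$ and $[N_t]\le3N_0/r$. By (\ref{3.6}) and stationarity,
\begin{equation}\label{4.2}
\IE\Big[1_\cB\,N_0^{-1}\int_0^\tau D_t\,dt\Big]\le C\ve T .
\end{equation}
Write $(N_\tau-N_0)/N_0$ by means of (\ref{1.14}). On $\cB$ we have $h\le N_0/r$. So by (\ref{3.4}) and (\ref{4.2}), on $\cB$ the drift part has first absolute moment at most $C\ve T$, and the martingale part has second moment at most $C\ve T$. Hence $\IP(\cB,\ \tau<\ve T)\to0$.

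\medskip\noindent
{\it Step 2: a good event.} We pass to the fast time $s\in[0,T]$, and write $\om(s)=\om_{\ve s}$, $w(s)=P\om(s)$ and $\xi(s)=PW_{\ve s}$. Outside an event of probability at most $C/M+o(1)$, the following hold on $\cB$:
\begin{align}
&\min_sN(w(s))\ge N_0/2,\qquad\int_0^T|w(s)|^2ds\le MTN_0,\label{4.3}\\
&\max_s|\xi(s)|^2\le\ve^{1/2}N_0,\qquad\max_s|W_{\ve s}|\le\ve^{1/4},\label{4.4}\\
&\max_s|\om(s)|^2\le M,\qquad|w(0)|\le\delta^{1/4}.\label{4.5}
\end{align}
For (\ref{4.3}) use Step 1, (\ref{4.2}) and (\ref{1.13}). For (\ref{4.4}) use Doob's inequality, noting that $\IE[|\xi(T)|^2]=\ve T\theta$ and $\theta\le h\le N_0/r$. For (\ref{4.5}) use (\ref{3.1}) and (\ref{3.7}).

Suppose that $\cB$ and (\ref{4.3})--(\ref{4.5}) occur. By (\ref{1.4}) and (\ref{1.5}), $|B(\om)|_{-3}\le C|w|\,|\om|$. Integrating (\ref{1.6}), we find
\[
\max_s|\om(s)-\Om_0|_{-3}\le C\big(\delta^{1/4}+MT\delta^{1/2}+\ve TM^{1/2}+\ve^{1/4}\big)=o(1).
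\]
Interpolating with (\ref{4.5}),
\begin{equation}\label{4.6}
\max_s|A^{-1}\om(s)-\Om_0|_1=\max_s|\om(s)-\Om_0|_{-1}=o(1).
\end{equation}

\medskip\noindent
{\it Step 3: the good event is empty.} Fix a smooth $\zeta$ with compact support in $(0,1)$ and $\int\zeta^2=1$, and set $z(s)=\zeta(s/T)\,(w(s)-\xi(s))$. By (\ref{1.6}),
\[
\partial_s(w-\xi)=-P\Pi\{Jw,A^{-1}\om\}-\ve Aw .
\]
Therefore $f=\partial_sz-L_{\Om_0}z$ equals
\begin{multline*}
T^{-1}\zeta'(s/T)(w-\xi)+\zeta(s/T)\Big(L_{\Om_0}\xi-P\Pi\{Jw,A^{-1}\om-\Om_0\}\\
+P(1-\Pi)\{Jw,\Om_0\}-\ve Aw\Big).
\end{multline*}
The operator $1-\Pi$ has norm at most $K^{-2}$ from $H^{-1}$ to $H^{-3}$. With (\ref{1.5}) and (\ref{4.6}) we get
\[
|f|_{-3}\le C\big(T^{-1}+o(1)\big)|w|+C|\xi| .
\]
By (\ref{4.3}) and (\ref{4.4}) it follows that
\begin{equation}\label{4.7}
\int|f|_{-3}^2\,ds\le\big(CM/T^2+o(1)\big)\,TN_0 .
\end{equation}
On the other hand, $N(w-\xi)\ge N(w)-C|\xi|\,(|w|+|\xi|)$. The same two bounds give
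\begin{equation}\label{4.8}
\int N(z)\,ds\ge\big(1/2-o(1)\big)\,TN_0 .
\end{equation}
Since $N_0>0$, Corollary \ref{cor2.2} now yields $1/2\le CM/T^2+o(1)$. Given $M$, we choose $T$ with $CM/T^2\le1/4$. Then the inequality fails for large $n$, so the good event is empty. Hence $\limsup\IP(\cB)\le C/M$ for every $M$, and (\ref{4.1}) follows.
\end{proof}

\section{The main result}

In this section we prove (\ref{0.4}).

\begin{theorem}\label{theo5.1}
Assume {\rm(\ref{1.1})}, and let $S$ be admissible. For every $p\in(0,1)$ there are positive $c_0,\ve_0,\theta_0,K_0$, depending only on $p$, $\IT$, $(b_k)_{k\in S}$ and $\eta$, with the following property. Suppose that
\begin{equation}\label{5.1}
\left\{\begin{array}{l}
0<\ve\le\ve_0,\quad0\le\theta\le\theta_0,\quad B_0-B_1\ge\eta\theta,\\[0.5ex]
\mbox{either $\cK=\Lambda$, or $S$ has two elements and $K\ge K_0$,}\\[0.5ex]
\mbox{$\mu$ is stationary for {\rm(\ref{1.6})}, with $\mu(E)=0$ in case $\theta=0$.}
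\end{array}\right.
\end{equation}
Then
\begin{equation}\label{5.2}
\mu(V-U\ge c_0)\ge p .
\end{equation}
\end{theorem}

When $S$ has more than two elements we need one more property of $\sigma$. Let
\[
\cA_S=\sum_{k\in S}\Big(\frac{b_k^2}{2}\,\partial_k^2-\Om_k\,\partial_k\Big)
\]
be the Ornstein-Uhlenbeck generator on $E$. We call {\it test function} a function on $E$ of the form
\begin{equation}\label{5.3}
\Phi(\Om)=\widetilde\Phi\Big(\int\Om^2,\int\Om^4,\int\Om^6\Big),\quad\mbox{with $\widetilde\Phi\ge0$ in $C^3_c(\IR^3)$.}
\end{equation}

\begin{proposition}\label{prop5.2}
For a degenerate sequence with $\cK_n=\Lambda$, every test function satisfies
\begin{equation}\label{5.4}
\int(\cA_S\Phi-6\Phi)\,d\sigma\le0 .
\end{equation}
\end{proposition}

\begin{proof}
Constants may depend on $\widetilde\Phi$. Choose $R$ such that $\widetilde\Phi$ vanishes when its first argument is at least $R$. The functions $\Om\in E$ with $|\Om|^2\le R$ all take their values in one bounded open interval. Let $F_4,F_6$ be smooth, with bounded second and third derivatives, and equal to $t^4,t^6$ on this interval. Then $\widehat\Phi=\widetilde\Phi(U,Z_{F_4},Z_{F_6})$ extends $\Phi$ to $H$, and
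\begin{equation}\label{5.5}
|\widehat\Phi(\om)-\Phi(\Om)|+|\cA\widehat\Phi(\om)-\cA_S\Phi(\Om)|\le C(\sqrt D+D+\theta),\qquad|\partial_k\widehat\Phi|\le C .
\end{equation}
To see this, note that all the terms on the left vanish if $|\Om|^2\ge R$. Otherwise $\Om$ and $\nabla\Om$ are uniformly bounded. We then compare $Z_F$, $\partial_kZ_F=\langle F'(\om),e_k\rangle$ and (\ref{1.10}) with their values at $\Om$. Since $F''$ is bounded and Lipschitz, the differences are at most $C(|w|_1+|w|_1^2)$, and the noise outside $S$ contributes at most $C\theta(1+|w|^2)$. This gives the first bound, by (\ref{1.13}). The second holds because $\partial_k\widehat\Phi$ vanishes unless $U\le R$.

We apply (\ref{1.11}) to $\varphi_n(N)\,\widehat\Phi$:
\begin{equation}\label{5.6}
\IE\Big[\varphi_n(N)\,\cA\widehat\Phi+\widehat\Phi\,\cA\big(\varphi_n(N)\big)+\varphi_n'(N)\,\Gamma(N,\widehat\Phi)\Big]=0 .
\end{equation}
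The function $j=\rho^3$ is $C^2$. For $t>0$ we have $\rho'=h^2/[t]^3$ and $\rho''=-3t\rho'/[t]^2$, whence
\[
0\le j'\le3/h,\qquad t\,j'\le3j,\qquad j''\ge-\frac3{2h}\,j' .
\]
By (\ref{1.14}) and (\ref{3.4}),
\[
\cA\big(j(N)\big)=j'(N)(2D-2N+I)+\tfrac12\,j''(N)\,\Gamma(N,N)\ge-6\,j(N).
\]
The terms of $\cA(\varphi_n(N))$ in which $\chi_n$ is differentiated are bounded by $C(1+D/\delta)\,1_{\{\delta\le N\le2\delta\}}$. This tends to $0$ in mean, by (\ref{3.3}) and (\ref{3.7}). Since $0\le\widehat\Phi\le C$, the second term in (\ref{5.6}) has expectation at least $-6\,\IE[\varphi_n(N)\widehat\Phi]-o(1)$.

Next, $\partial_kN=0$ for $k\in S$, so $|\Gamma(N,\widehat\Phi)|\le C\theta|w|$. Also $|\varphi_n'|\le Ch^{-1}1_{(-\infty,2\delta]}$ and $\theta\le h$. The third term in (\ref{5.6}) thus tends to $0$ in mean, by (\ref{3.7}). Finally, (\ref{5.5}) and (\ref{3.7}) allow us to replace $\widehat\Phi$ and $\cA\widehat\Phi$ by $\Phi(\Om)$ and $\cA_S\Phi(\Om)$. We obtain $\int(\cA_S\Phi-6\Phi)\,d\sigma_n\le o(1)$. The integrand is continuous with compact support, and (\ref{5.4}) follows.
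\end{proof}

\noindent
{\it Proof of Theorem \ref{theo5.1}.} Suppose that the statement fails for some $p$. Taking $c_0=\ve_0=\theta_0=1/n$ and $K_0=n$, we find measures $\mu_n$ as in (\ref{5.1}) with $\mu_n(N<1/n)>1-p$. The laws of $N$ are tight by (\ref{1.8}). A subsequence is therefore degenerate in the sense of (\ref{3.2}), with $m_0\ge1-p$. Let $\sigma$ be the measure attached to it in Section 3. By Lemma \ref{lem3.3} and Proposition \ref{prop4.1},
\begin{equation}\label{5.7}
\sigma(E\setminus\{0\})>0\qquad\mbox{and}\qquad\sigma(G)=0 .
\end{equation}
All vectors of $S$ are primitive, so $G$ contains all shears, by Proposition \ref{prop2.1}.

If $S$ has two elements, every non-zero element of $E$ is a shear, and (\ref{5.7}) is a contradiction. Otherwise $\cK_n=\Lambda$. Let $\cC$ be a compact subset of $E\setminus\{0\}$. Lemma \ref{lemA.3} provides a test function for which $\cA_S\Phi-6\Phi$ is non-negative on $E\setminus G$ and positive on $\cC\setminus G$. Then (\ref{5.4}) and $\sigma(G)=0$ force $\sigma(\cC)=0$. As $\cC$ is arbitrary, this again contradicts (\ref{5.7}). \hfill$\square$

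\begin{remark}\label{rem5.3}
A weaker conclusion holds for any shell that contains one primitive vector, admissible or not. Let $\theta=0$, $\cK=\Lambda$ and $\ve_n\to0$. Let $\mu_n$ be stationary measures with $\mu_n(E)=0$ that converge weakly on $H$ to some $\mu_0$. Then $\mu_0(G)=0$. Indeed, otherwise the sequence is degenerate. Since $\rho(N)\to1$ in probability, (\ref{3.3}) shows that $\sigma$ is the image under $Q$ of the restriction of $\mu_0$ to $\{N\le0\}$, and this contradicts Proposition \ref{prop4.1}. In particular $\mu_0$ is not the Gaussian stationary measure on $E$, which charges the non-empty open set $G$.
\end{remark}

\section{Inviscid condensation bounds}

In this section we translate Theorem \ref{theo5.1} into bounds on mean values. The mean flux of $V$ into the modes below the shell, and that of $U$ into the modes above it, are
\[
\mathcal F_<=-\frac2\ve\,\IE\big[\langle B(\om),A^{-1}P_<\om\rangle\big],\qquad\mathcal F_>=-\frac2\ve\,\IE\big[\langle B(\om),P_>\om\rangle\big].
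\]
They should be compared with the injection rates $B_0$ and $B_1$, which are of order one.

\begin{theorem}\label{theo6.1}
Assume {\rm(\ref{1.1})}, and let $S$ be admissible. There are positive $c_1,\ve_0,\theta_0,K_0$, depending only on $\IT$, $(b_k)_{k\in S}$ and $\eta$, such that {\rm(\ref{5.1})} implies
\begin{align}
&\IE\big[|P_<\om|^2\big]\ge c_1,\qquad2\,\IE[V]\ge(1+c_1)\,B_{-1},\label{6.1}\\
&\mathcal F_<\ge c_1,\qquad\mathcal F_>\ge c_1 .\label{6.2}
\end{align}
\end{theorem}

\begin{proof}
We use Theorem \ref{theo5.1} with $p=1/2$. By (\ref{1.13}), $\IE[|P_<\om|^2]\ge c\,\IE[N_+]\ge c$. Then (\ref{1.15}) with $g=1$ gives
\[
\IE[N]=\IE[D]+I/2\ge c\,\IE\big[|P_<\om|^2\big]\ge c .
\]
Thus $2\IE[V]=B_0+2\IE[N]\ge B_{-1}-C\theta+c$. Since $B_{-1}\le C$, (\ref{6.1}) follows once $\theta_0$ is decreased.

It\^o's formula for $|P_<\om|_{-1}^2$ and for $|P_>\om|^2$ gives
\[
\mathcal F_<\ge2\,\IE\big[|P_<\om|^2\big]-C\theta,\qquad\mathcal F_>\ge2\,\IE\big[|P_>\om|_1^2\big]-\theta .
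\]
By (\ref{1.8}), $\IE[\sum(|k|^2-1)\om_k^2]=-I/2$. Hence $\IE[|P_>\om|_1^2]\ge c\,\IE[|P_<\om|^2]-C\theta$. Decreasing $\theta_0$ once more, we obtain (\ref{6.2}).
\end{proof}

For $\theta>0$ these results apply to every stationary measure. For $\theta=0$ we now check that they are not empty. On the square torus, existence is already contained in \cite{LLS26}.

\begin{corollary}\label{cor6.2}
Assume {\rm(\ref{1.1})}, let $S$ be admissible, and let $\theta=0$, $\cK=\Lambda$. For all small $\ve$ there is a stationary measure $\mu_\ve$ with $\mu_\ve(E)=0$. Any such family is tight on $H$, and every limit point as $\ve\to0$ satisfies $V>U$ almost surely. In particular, it is singular with respect to the Gaussian stationary measure on $E$, and $P_<\om\ne0$ almost surely.
\end{corollary}

\begin{proof}
Add a forcing of intensity $\theta>0$ on one mode with $|k|^2=\lambda_1$, so that (\ref{1.7}) holds with $\eta=1/\lambda_1-1$. Fix $\ve\le\ve_0$, with the constants of Theorem \ref{theo5.1} for $p=1/2$, and let $\theta\to0$. The stationary measures are tight on $H$ by (\ref{1.8}). A limit point is stationary for $\theta=0$, by continuous dependence, and gives mass at least $1/2$ to the closed set $\{N\ge c_0\}$. Its normalized restriction to the forward invariant set $\{N>0\}$ is the required $\mu_\ve$.

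Tightness of $(\mu_\ve)$ follows again from (\ref{1.8}). For each $p<1$, any limit point gives mass at least $p$ to the set $\{N\ge c_0(p)\}$, and hence full mass to $\{N>0\}$.
\end{proof}

\begin{remark}\label{rem6.3}
1) Take the square torus and force its second shell, spanned by the modes $(\pm1,\pm1)$. Add $\sqrt\theta$ times any fixed forcing that acts on all other modes and has $B_0>B_1$. The stationary measure is then unique, see Chapter 3 of \cite{KS12}. By (\ref{6.1}), the four lowest modes hold a fixed fraction of the mean energy for all small $\ve$ and $\theta$. In the Stokes equation they hold a fraction $O(\theta)$.

2) The condensation bound of \cite{SW26b} concerns the non-negative quantity $U-\lambda_1V$, which vanishes exactly on the lowest modes. Its Stokes mean is $(B_0-\lambda_1B_{-1})/2$. By (\ref{1.8}) and (\ref{6.1}), the Euler drift alone lowers this mean by a fixed factor.

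3) We do not know whether admissibility or the sign condition (\ref{0.3}) can be removed, nor how the best constant $c_1$ behaves for shells of large radius.
\end{remark}

\appendix
\section{Appendix: Admissible shells}

In this appendix we give examples of admissible shells and construct the test functions used in Section 5. Condition (\ref{1.2}) is invariant under dilations, so in the first lemma the shells may have any radius.

\begin{lemma}\label{lemA.1}
A shell made of two or four primitive vectors is admissible. This covers every shell through a primitive vector on almost every flat torus, and on every rectangular torus whose squared aspect ratio is irrational. For the lattice $\IZ^2$, the shell $|k|^2=n$ is admissible when $n=2$, and when $n=p_1\cdots p_r$ with primes $p_i\equiv1\pmod4$ such that $p_i>36\,p_1\cdots p_{i-1}$ for all $i$.
\end{lemma}

\begin{proof}
Two non-parallel vectors satisfy no linear relation, which gives the first claim and the case $n=2$. For fixed integer coordinates of $k$ and $k'\ne\pm k$, the equation $|k|=|k'|$ is a non-trivial linear condition on the Gram matrix of the lattice. So almost every torus has only shells of two elements. In the irrational rectangular case, a shell consists of the images of one vector under the two coordinate reflections.

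For the last claim we identify $\IZ^2$ with $\IZ[i]$ and argue by induction on $r$, the case $n=1$ being clear. As $n$ is square-free, all vectors are primitive. Write $n=n'p_r$ and $p_r=\varpi\bar\varpi$. Each vector of the shell is $v\varpi$ or $v\bar\varpi$ with $|v|^2=n'$. A vanishing sum of six of them reads $a\varpi+a'\bar\varpi=0$, where $a,a'$ are sums of such $v$, with six terms in all. Now $\bar\varpi$ divides $a$ and $|a|\le6\sqrt{n'}<|\bar\varpi|$, so $a=a'=0$. Since $n'$ is odd, each $v$ is congruent to $1$ modulo $1+i$, and both sums have an even number of terms. After padding them with pairs $v,-v$, the induction hypothesis shows that they cancel in pairs.
\end{proof}

Let now $S=\{\pm k_1,\dots,\pm k_d\}$ be admissible. For $\Om\in E$ we set $a_j=\Om_{k_j}^2+\Om_{-k_j}^2$ and $s_r=\sum_ja_j^r$.

\begin{lemma}\label{lemA.2}
With $Z_r=\int\Om^r\,dx$, one has
\begin{equation}\label{A.1}
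s_1=Z_2,\qquad\tfrac32\,s_2=3Z_2^2-Z_4,\qquad10\,s_3=Z_6-15Z_4Z_2+30Z_2^3 .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Om=\sum_j\sqrt{2a_j}\cos(k_j\cdot x+\phi_j)$. By (\ref{1.2}), a vanishing sum of two, four or six vectors of $S$ cancels in pairs. So $Z_2,Z_4,Z_6$ are the moments of $\sum_j\sqrt{2a_j}\cos\Theta_j$, with independent uniform angles $\Theta_j$. The cumulants of order $2,4,6$ of $\sqrt{2a}\cos\Theta$ are $a$, $-3a^2/2$, $10a^3$. Adding them over $j$ gives (\ref{A.1}).
\end{proof}

The following is a version of Hopf's barrier construction.

\begin{lemma}\label{lemA.3}
Let $G\subset E$ be open and contain all shears, and let $\cC\subset E\setminus\{0\}$ be compact. There is a test function $\Phi$, see {\rm(\ref{5.3})}, such that $\cA_S\Phi-6\Phi$ is non-negative on $E\setminus G$ and positive on $\cC\setminus G$.
\end{lemma}

\begin{proof}
On $E\setminus\{0\}$ let $Y_0=\log(s_3^2/s_2^3)$. This function is smooth, homogeneous of degree zero, and has values in $[-\log d,0]$. Set
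\[
Y=1+\log d+Y_0-\kappa(\log s_1)^2 .
\]
Let $\underline b$ and $\overline b$ be the smallest and the largest $b_k^2$, $k\in S$. We take $0<\kappa<\underline b/\overline b$ so small that $Y>0$ on $\cC$. The set $\{Y\ge0\}$ is a compact subset of $E\setminus\{0\}$.

We claim that $\cA_SY>0$ at every critical point of $Y$ outside $G$. At a critical point the radial derivative vanishes, so $s_1=1$ and $\nabla Y_0=0$. Since
\[
\partial Y_0/\partial a_j=6a_j^2/s_3-6a_j/s_2,
\]
all non-zero $a_j$ are equal, say to $1/m$, and $\partial Y_0/\partial a_j=0$ for every $j$. If $m=1$ the point is a shear and lies in $G$. So $m\ge2$. For each $j$ with $a_j\ne0$ one computes $\partial^2Y_0/\partial a_j^2=6(m-1)$. The first order terms vanish, and therefore
\[
\cA_SY_0=2\sum_j\big(b_{k_j}^2\Om_{k_j}^2+b_{-k_j}^2\Om_{-k_j}^2\big)\frac{\partial^2Y_0}{\partial a_j^2}\ge12\,\underline b .
\]
At $s_1=1$ we also have $\cA_S(\log s_1)^2=4\sum_Sb_k^2\Om_k^2\le4\overline b$. The claim follows.

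Let $\Phi=(Y_+)^\ell$, extended by $0$ at the origin, for an integer $\ell\ge4$. By (\ref{A.1}), $Y$ is a smooth function of $(Z_2,Z_4,Z_6)$ on the open set where $s_1,s_2,s_3>0$. Multiplying by a cut-off that equals one near the image of $\{Y\ge0\}$, we see that $\Phi$ has the form (\ref{5.3}). Off $\{Y>0\}$ we have $\cA_S\Phi=\Phi=0$. On $\{Y>0\}$,
\begin{equation}\label{A.2}
\cA_S\Phi-6\Phi=\ell\,Y^{\ell-2}\Big(\frac{\ell-1}2\sum_{k\in S}b_k^2(\partial_kY)^2+Y\,\cA_SY-\frac6\ell\,Y^2\Big).
\end{equation}
By the claim and compactness, there is $\gamma>0$ such that $\cA_SY>\gamma$ at all critical points in $\{Y\ge0\}\setminus G$. Where $Y>0$ and $\cA_SY>\gamma$, the bracket in (\ref{A.2}) is positive as soon as $\ell>6\max Y/\gamma$. The set $\{Y\ge0,\ \cA_SY\le\gamma\}\setminus G$ is compact and contains no critical point, so the bracket is positive there too for large $\ell$. Thus (\ref{A.2}) is positive on $\{Y>0\}\setminus G$, which contains $\cC\setminus G$.
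\end{proof}

\section{Appendix: Neutral modes of a shear}

In this appendix we prove the spectral fact used in Section 2. The argument is the classical one for Rayleigh's equation. Related statements for Kolmogorov flows can be found in \cite{LX19}, and in Section 3 of \cite{LLS26}.

\begin{proposition}\label{propB.1}
Let $\Om$ be a shear with primitive wave vector $k\in S$. If $z\ne0$ is a complex element of $PH$ and $L_\Om z=i\alpha z$ with $\alpha\in\IR$, then $N(z)<0$.
\end{proposition}

\begin{proof}
Choose orthonormal coordinates $(x,y)$ in which $k=(1,0)$ and $\Om=r\cos x$. The equation says that $r\sin x\;\partial_yJz+i\alpha z$ belongs to the complexification of $E$. It decouples over the classes of wave vectors modulo $\IZ k$. We show that $z$ vanishes on each class not parallel to $k$. Since $k$ is primitive, $z$ is then carried by the vectors $jk$ with $|j|\ge2$, and so $N(z)<0$.

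On the class of $(m_0,l)$, with $l\ne0$, the component of $z$ is $e^{ily}f(x)$, where $f\in L^2_{\rm loc}$ has frequencies in $m_0+\IZ$. There $J$ acts as $1-(l^2-\partial_x^2)^{-1}$, and
\begin{equation}\label{B.1}
lr\sin x\;Jf+\alpha f=g .
\end{equation}
Here $g$ only has frequencies $m$ with $m^2+l^2=1$, and $f$ has no such frequencies.

Suppose first that $\alpha=0$. The Fourier coefficients of $q=Jf$ satisfy $q_{m-1}=q_{m+1}$ unless $m^2+l^2=1$. An exceptional $m$ lies in $(-1,1)$, so each progression of step $2$ contains at most one. Along each such progression $q$ is therefore constant on two half-lines that cover it. As $q$ is square summable, $q=0$, and hence $f=0$.

Suppose now that $\alpha\ne0$. Set $\tilde f=f-g/\alpha$ and $\psi=(l^2-\partial_x^2)^{-1}\tilde f$, so that $\psi\in H^2_{\rm loc}\subset C^1$. Let $u=\sin x-\gamma$, with $\gamma=-\alpha/(lr)\ne0$. Since $Jg=0$, (\ref{B.1}) becomes $u\tilde f=\psi\sin x$, which can be written
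\[
R'=l^2u\psi,\qquad\mbox{where}\ R=u\psi'-u'\psi .
\]
Wherever $u\ne0$, this gives
\begin{equation}\label{B.2}
\big(R\,\bar\psi/u\big)'=u^2\,|(\psi/u)'|^2+l^2|\psi|^2 .
\end{equation}
If $u$ has no zero, $R\bar\psi/u$ is $2\pi$-periodic, and integrating (\ref{B.2}) over a period gives $\psi=0$.

Otherwise let $x_0$ be a zero of $u$. Since $\tilde f=\psi\sin x/u$ is locally square integrable and $\sin x_0=\gamma\ne0$, we have $\psi(x_0)=0$. Then $R(x_0)=0$ and $R'=O(|x-x_0|^2)$, so $R=O(|x-x_0|^3)$. The zero of $u$ has order at most two, so $\psi/u=O(|x-x_0|^{-1})$. Thus $R\bar\psi/u\to0$ at every zero of $u$. Integrating (\ref{B.2}) between consecutive zeros again gives $\psi=0$.

In both cases $f=g/\alpha$. As $f$ and $g$ have no frequency in common, $f=0$.
\end{proof}

\end{document}
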